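# Complete intersection toric ideals of graphs via shortest bases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bermejo, García-Marco and Reyes proved that one can decide in polynomial time whether the toric ideal of a graph is a complete intersection, and find a minimal generating set when it is. We give a short self-contained proof that uses no structure theory. If the ideal is a complete intersection, every shortest basis of its lattice generates it. Such a basis is found by breadth-first search and tested by deleting bridges in an auxiliary graph. The same approach gives short proofs of their recursive characterization and of both their structure theorems.

## 1. Introduction

Let $G=(V,E)$ be a simple graph with $m$ vertices and $n$ edges, and let $K$ be any field. The toric ideal $P_G$ is the kernel of the map $K[X_e:e\in E]\to K[t_v:v\in V]$ given by $X_{uv}\mapsto t_ut_v$. Its height is
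$$h(G)=n-m+b(G),$$
where $b(G)$ is the number of bipartite components. We call $G$ a *complete intersection* (CI) if $P_G$ is generated by $h(G)$ elements. The main theorem of Bermejo, García-Marco and Reyes [1] is the following.

**Theorem A.** *There is a polynomial-time algorithm that decides whether a graph $G$ is CI and, if it is, returns a minimal generating set of $P_G$.*

They deduce it from a recursive characterization of CI graphs (Theorem B below). They also prove two structure theorems (Theorems C and D).

**Previous work.** Bipartite CI graphs were characterized by Katzman [9] and by Gitler, Reyes and Villarreal [6]. Tatakis and Thoma [15] described the blocks and generators of general CI graphs.

The only proofs of Theorems A–D that I know are those of [1]; the later paper [8] quotes the algorithm in its original form. The proof of Theorem A in [1] bounds the number of edges using the description of primitive walks [12], excludes $K_{2,3}$, classifies and recognizes the cubic CI graphs, and reconstructs generators at vertices of degree two. It also invokes an even-path algorithm [11], the Fischer–Shapiro criterion [3], and an algorithm for recognizing dominating matrices [5]. The proofs of Theorems C and D use [6], [15], a contraction operation and a long case analysis.

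**What is new.** The four theorems are those of [1], at full strength. The algorithm and the proofs are new, and they rest on two observations.

1. In a CI graph, every shortest basis of the lattice of relations generates $P_G$ (Lemma 2). This removes all the structure theory from Theorem A, whose entire proof is Section 2.
2. In a CI graph, two detours around a walk can be replaced by one detour through their common vertices (Lemma 9). This is a form of [1, Lemma 5.1] with no degree hypothesis. It removes the contractions and most of the cases from Theorems C and D.

Besides elementary graph theory and linear algebra, we use only Krull's height theorem, graded Nakayama, and the first facts about toric ideals [14, Chapter 4].

**Borrowed ideas.** The following are all proved below. Lemma 1 is the basic fact about Markov bases [2]. Lemma 3 adapts Horton's algorithm for shortest cycle bases [7]. Lemma 4 is due to Kotzig [10], and we prove it by Edmonds's device of contracting an odd cycle. Lemma 5 recasts the criterion of [3] and the decomposition theorem of [4] in terms of matchings, and its last part is the usual gluing argument [13]. Lemma 7(b) and the count (2) appear in [1], and the last assertion of Lemma 8 appears in [15].

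## 2. Proof of Theorem A

Let $A$ be the incidence matrix of $G$. The lattice of *relations* is $L=L(G)=\{u\in\mathbb Z^E:Au=0\}$, and its rank is $r=h(G)$. For $u\in L$ with positive and negative parts $u^+,u^-$, put
$$f_u=X^{u^+}-X^{u^-},\qquad |u|=\sum_e|u_e|=2\deg X^{u^+}.$$
The ideal $P_G$ is prime, contains no variable, and is generated by the $f_u$. By graded Nakayama, $G$ is CI if and only if $P_G=(f_{u_1},\dots,f_{u_r})$ for some $u_1,\dots,u_r\in L$. We call such a family a *CI basis*.

We identify edges and vertices with unit vectors. A walk $w$ from $x$ to $y$ with edges $e_1,\dots,e_\ell$ has the vector $[w]=e_1-e_2+e_3-\cdots$, and
$$A[w]=x-(-1)^\ell y. \tag{1}$$
So even closed walks give relations. Conversely:

> $(*)$ Every $u\in L$ is a sum of vectors of even closed walks of total length $|u|$.

To see this, take $|u_e|$ copies of each edge $e$, pair the positive copies with the negative copies at each vertex, and follow the pairing.

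### Shortest bases generate

**Lemma 1.** *Let $u_1,\dots,u_r$ be a CI basis and let $u\in L$. There is a chain of distinct points of $\mathbb N^E$ from $u^+$ to $u^-$ in which each step replaces $\gamma+u_i^{\pm}$ by $\gamma+u_i^{\mp}$, for some $i$ and some $\gamma\in\mathbb N^E$. In particular, the $u_i$ form a $\mathbb Z$-basis of $L$.*

*Proof.* Consider the linear functional that sums the coefficients of the monomials reachable from $X^{u^+}$ by such steps. It kills every $X^\gamma f_{u_i}$, so it kills $f_u$. Hence $u^-$ is reachable. ∎

Call $v_1,\dots,v_r\in L$ a *shortest basis* if each $v_j$ has least norm among the relations outside the rational span of $v_1,\dots,v_{j-1}$.

**Lemma 2.** *If $G$ is CI, then every shortest basis is a CI basis.*

*Proof.* Suppose that a CI basis $u_1,\dots,u_r$ contains $v_1,\dots,v_{j-1}$. A chain for $v_j$ must use some $u_i$ outside their span, and $|u_i|\ge|v_j|$ by the choice of $v_j$. All points of the chain have degree $|v_j|/2$, so a step using $u_i$ has $\gamma=0$. The points are distinct, so there is exactly one such step. Summing along the chain gives
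$$f_{v_j}\equiv\pm f_{u_i}\pmod{(f_{u_l}:l\ne i)}.$$
Thus $u_i$ may be replaced by $v_j$. Induct on $j$. ∎

### Finding a shortest basis

**Lemma 3.** *A generating set of the group $L$ and a shortest basis can be computed in polynomial time.*

*Proof.* For all vertices $s,y$ and each parity, fix a shortest $s$–$y$ walk of that parity, if there is one. These walks are found by breadth-first search on pairs (vertex, parity). A *candidate* is an even closed walk $p\,e\,q^{-1}$, where $e$ is an edge and $p,q$ are fixed walks from the same vertex $s$. There are at most $4mn$ candidates, each of length less than $4m$.

Let $w=e_1\cdots e_\ell$ be an even closed walk with vertices $s=y_0,y_1,\dots,y_\ell=s$. Let $p_i$ be the fixed $s$–$y_i$ walk with the parity of $i$. Its length is at most $\min(i,\ell-i)$. So the candidate $p_{i-1}e_ip_i^{-1}$ has length at most $\ell$, and its vector is
$$[p_{i-1}]+(-1)^{i-1}e_i-[p_i].$$
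These vectors sum to $[w]$.

By $(*)$, every $u\in L$ is therefore a sum of candidate vectors of norm at most $|u|$. So the candidate vectors generate $L$. We obtain a shortest basis by sorting them by norm and keeping each one that lies outside the rational span of its predecessors. ∎

### Testing a basis

A perfect matching is unique if and only if no cycle alternates between matching edges and other edges.

**Lemma 4 (Kotzig).** *If a nonempty loopless multigraph has a unique perfect matching, then some matching edge is a bridge.*

*Proof.* Take a longest alternating path $y_1\cdots y_{2k}$ that begins and ends with matching edges. If $y_{2k}$ has degree one, we are done. Otherwise, by maximality, a non-matching edge joins $y_{2k}$ to some $y_j$. There is no alternating cycle, so $j$ is even.

Contract the odd cycle $y_j\cdots y_{2k}$ and discard loops. The remaining matching edges form a perfect matching. It is unique, since an odd cycle minus any vertex has a perfect matching, and so every perfect matching of the contraction extends to the original graph. By induction, some matching edge is a bridge of the contraction. It is then a bridge of the original graph. ∎

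For a family $U$ of nonzero relations, define a graph $M(U)$. It has two nodes $X^{u^+}$ and $X^{u^-}$ for each $u\in U$, joined by a *red* edge. Two nodes whose monomials share a variable are joined by a *black* edge. The red edges form a perfect matching.

To *peel* a member of $U$ is to delete it when its red edge is a bridge of the current graph. We say that $U$ *peels* if it can be emptied in this way.

**Lemma 5.**

(a) *If $U$ is a CI basis, then $M(U)$ has no alternating cycle.*

(b) *If $M(U)$ has no alternating cycle, then $U$ peels, whichever red bridges are chosen.*

(c) *A $\mathbb Z$-basis of $L$ that peels is a CI basis.*

*Proof.* (a) Suppose that an alternating cycle has $k$ red edges. Choose a shared variable for each of its $k$ black edges. The $k$ binomials on the cycle lie in the ideal of these variables. Together with the other $r-k$ binomials, the variables generate a proper ideal $J\supseteq P_G$. By Krull's theorem, a minimal prime of $J$ has height at most $r$, so it equals $P_G$. But $P_G$ contains no variable.

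(b) The hypothesis passes to subfamilies, so Lemma 4 applies at every stage.

(c) We show by induction on $|U|$ that if $U$ peels, then
$$X^\alpha\equiv X^\beta \pmod{(f_u:u\in U)}\qquad\text{whenever }\alpha,\beta\in\mathbb N^E,\ \alpha-\beta\in\mathbb ZU.$$
Let $u$ be peeled first, and put $U_0=U\setminus\{u\}$. Remove the red edge of $u$. Let $E'$ index the variables occurring in the component of $X^{u^+}$, and put $E''=E\setminus E'$. Then $u^+$ is supported on $E'$, $u^-$ is supported on $E''$, and each member of $U_0$ is supported on one of these two sets.

Write $\alpha-\beta=cu+v'+v''$, where $v',v''\in\mathbb ZU_0$ are supported on $E',E''$ respectively. By symmetry we may assume $c\ge0$. In $\mathbb N^{E'}\times\mathbb N^{E''}$, the four points
$$\alpha=(\alpha',\alpha''),\qquad(\beta'+cu^+,\alpha''),\qquad(\beta',\alpha''+cu^-),\qquad(\beta',\beta'')=\beta$$
have successive differences $v'$, $cu$ and $v''$. The first and last steps are congruences by induction. The middle step is a congruence because $f_u$ divides $X^{cu^+}-X^{cu^-}$. ∎

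### The algorithm

1. Compute the candidate vectors and a shortest basis $U$, as in Lemma 3.
2. If some candidate vector is not an integer combination of $U$, answer **no**.
3. Peel members of $U$ for as long as possible. If any remain, answer **no**.
4. Otherwise answer **yes**, and return the $r$ binomials $f_u$, $u\in U$.

If $G$ is CI, then $U$ is a CI basis by Lemma 2, and it passes both tests by Lemmas 1 and 5. If $U$ passes both tests, it is a CI basis by Lemma 5(c). The returned generating set is minimal because its size is the height of $P_G$.

The algorithm uses only breadth-first search, sorting, Gaussian elimination over $\mathbb Q$ and connectivity tests, on data of polynomial size. This proves Theorem A. ∎

## 3. The recursive characterization

We verify that particular graphs are CI as follows.

**Lemma 6.** *Suppose that $U$ consists of $h(G)$ relations, each having coefficient $\pm1$ on an edge used by no other member. If $U$ peels, then $G$ is CI. A member can be peeled whenever the edges it shares with the remaining members all have the same sign in it.*

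*Proof.* The family is a rational basis, and coefficients with respect to it can be read off from the unshared edges. So it is a $\mathbb Z$-basis, and Lemma 5(c) applies. In the last assertion, one node of the member has degree one. ∎

For the next two lemmas let $G$ be CI, and fix a shortest basis. By $(*)$ and minimality, each member is $[w]$ for an even closed walk $w$ of length $|[w]|$. We call these walks the *generators*. No cancellation occurs in $[w]$, so $(A[w]^+)_v$ is the number of visits of $w$ to $v$.

A generator *occurs* in a relation $u$ if its coefficient in $u$ is nonzero. Write $V(u)$ for the set of ends of the edges in the support of $u$.

**Lemma 7.**

(a) *If $w$ occurs in $u$, then $A[w]^+\le Au^+$. In particular, $V(w)\subseteq V(u)$.*

(b) *The generators lying in an induced subgraph $H$ form a CI basis of $H$. So $H$ is CI, and it contains exactly $h(H)$ generators.*

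(c) *If two relations agree on all edges meeting a set $Z\subseteq V$, then each generator meeting $Z$ has the same coefficient in both.*

*Proof.* The map $A$ is constant along the chain of Lemma 1. So every generator used in the chain satisfies the inequality in (a). This proves (a) and (b). For (c), apply (a) to the difference of the two relations. ∎

By (c), the generators through a vertex $v$ have linearly independent restrictions to the edges at $v$. These restrictions have coordinate sum zero. Hence, if $G$ has no isolated vertex, at most $\deg v-1$ generators pass through each $v$, and
$$\sum_{w}|V(w)|\le 2n-m. \tag{2}$$

**Lemma 8.** *A generator $w$ visits each vertex at most twice. If it visits $z$ twice, it splits at $z$ into two odd closed walks whose other vertices lie in different components of $G-z$. In particular, if $G$ is 2-connected, then all generators are even cycles.*

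*Proof.* By minimality, $w$ cannot split at a vertex into two shorter even closed walks. So any two visits to $z$ are an odd number of steps apart, and there are at most two visits.

Let the two halves be $zx_1\cdots y_1z$ and $zx_2\cdots y_2z$. On the edges at $z$, the vector $\pm[w]$ equals $zx_1+zy_1-zx_2-zy_2$.

Suppose that the halves meet the same component of $G-z$. In $G-z$, each $x_i$ is joined to $y_i$ by an odd walk. So, after exchanging $x_2$ and $y_2$ if necessary, $G-z$ has even walks from $x_1$ to $x_2$ and from $y_1$ to $y_2$. Close them through $z$. The sum of their vectors agrees with $\pm[w]$ at $z$, so $w$ occurs in one of them by Lemma 7(c). But each visits $z$ only once, contrary to Lemma 7(a). ∎

Take two disjoint paths $a_1\cdots a_t$ and $b_1\cdots b_t$, with $t\ge2$, and all the *rungs* $a_ib_i$. Adding $a_ta_1$ and $b_tb_1$ gives a *band*. Adding $a_tb_1$ and $b_ta_1$ gives a *Möbius band*. Either is called odd or even according to $t$.

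For an even closed walk $w=e_1e_2\cdots e_\ell$, put $B_w=X_{e_1}X_{e_3}\cdots-X_{e_2}X_{e_4}\cdots$. For a generator, this is $f_{[w]}$.

**Theorem B** ([1, Theorem 4.8]). *A graph $G$ without isolated vertices is CI if and only if one of the following holds.*

1. *Some vertex $v$ has degree 1, and $G-v$ is CI.*
2. *Some vertex $v$ has degree 2, $b(G-v)=b(G)+1$, and $G-v$ is CI.*
3. *Some vertex $v$ has degree 2, $b(G-v)=b(G)$, $G-v$ is CI, and $P_G=(P_{G-v},B_w)$ for a shortest even closed walk $w$ with vertex set*
$$W=\{v\}\cup N(v)\cup\{y:b(G-y-v)>b(G-y)\}.$$
4. *Every component of $G$ is an odd band or an even Möbius band.*

*Proof.* For a vertex $v$ of degree two,
$$h(G)-h(G-v)=1+b(G)-b(G-v). \tag{3}$$

*Sufficiency.* In cases 1 and 2 we have $L(G)=L(G-v)$. In case 3, the height and the number of generators both grow by one. In case 4, a component with $t$ rungs has $h=t$. Its $t$ squares between consecutive rungs share only rungs, and the two rungs of a square have the same sign. So Lemma 6 applies.

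*Necessity.* Every $G-v$ is CI by Lemma 7(b), so a vertex of degree one gives case 1.

Suppose that $v$ has degree two. Then (3) counts the generators through $v$, so it equals 0 or 1. The value 0 gives case 2. Otherwise let $w$ be the unique generator through $v$. Then $P_G=(P_{G-v},B_w)$, and $w$ contains $N(v)$. Any other vertex $y\neq v$ lies on $w$ exactly when no generator in $G-y$ passes through $v$. By (3) applied to $G-y$, this means $b(G-y-v)>b(G-y)$. Hence $V(w)=W$.

By Lemma 8, a vertex visited twice by $w$ separates $G[W]$. So every closed walk with vertex set $W$ visits each vertex at least as often as $w$ does. Thus $w$ is shortest, and case 3 holds.

Finally, suppose that all degrees are at least three. We may assume that $G$ is connected. By Lemma 8, a generator has at least four vertices, and it has exactly four only if it is a square. By (2),
$$4\bigl(n-m+b(G)\bigr)\le 2n-m,\qquad\text{that is,}\qquad 2n+4b(G)\le3m.$$
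Since $3m\le 2n$, equality holds throughout. So $G$ is cubic and not bipartite, all generators are squares, and each vertex lies on exactly two of them.

The two squares at a vertex have independent restrictions there, so they share exactly one edge at that vertex. The shared edges therefore form a perfect matching, and each square contains two of them, as opposite sides. Following the squares from one shared edge to the next closes up a band or a Möbius band. It is all of $G$, because $G$ is cubic and connected. Even bands and odd Möbius bands are bipartite, so case 4 holds. ∎

## 4. The first structure theorem

Let $Q$ be an $x$–$y$ walk whose set $Z$ of interior vertices is nonempty and contains neither $x$ nor $y$. We allow $x=y$. A *detour* for $Q$ is an $x$–$y$ walk in $G-Z$ with the same parity as $Q$.

**Lemma 9.** *In a CI graph, for any two detours for $Q$ there is a detour that uses only their common vertices.*

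*Proof.* Let $W_1,W_2$ be the detours, and let $S$ be their set of common vertices. The relations $[Q]-[W_1]$ and $[Q]-[W_2]$ agree on the edges meeting $Z$. By Lemma 7(c), the terms of their expansions whose generators meet $Z$ have the same sum $u$.

This relation $u$ agrees with $[Q]$ on the edges meeting $Z$, and $V(u)\subseteq Z\cup S$ by Lemma 7(a). So the integer vector $g=[Q]-u$ is supported on $G[S]$. By (1), $Ag=x-(-1)^{\ell}y$, where $\ell$ is the length of $Q$.

Let $\Gamma$ be the component of $x$ in $G[S]$. The coordinates of $Ag$ on $\Gamma$ have even sum, so $y\in\Gamma$. If $\Gamma$ is not bipartite, it has $x$–$y$ walks of both parities. If it is bipartite, then $Ag$ has equal sums on the two colour classes, so $x$ and $y$ have the same colour exactly when $\ell$ is even. In both cases $\Gamma$ contains a detour. ∎

**Corollary 10** ([1, Theorem 5.7]). *If three internally disjoint $x$–$y$ paths in a CI graph have the same parity, then they are odd and $xy$ is an edge.*

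*Proof.* Take the longest path as $Q$. The other two are detours with only $x$ and $y$ in common. ∎

We recall the definitions from [1].

- We write $G=[C;R]$ if $C$ and $R$ are induced subgraphs partitioning $V$, the graph $R$ is bipartite, and $V(C)$ is partitioned by chordless odd cycles.
- An *ear* of a subgraph $H$ is a path of length at least two that meets $H$ exactly in its two ends. In a *ring graph*, each 2-connected block is built from a cycle by successively adding ears whose ends are already adjacent.
- An *odd partial band* consists of disjoint chordless odd cycles $C_1=(a_1,\dots,a_p)$ and $C_2=(b_1,\dots,b_q)$, together with $s\ge1$ *rungs* $a_{j_i}b_{k_i}$. Here $j_1\le\dots\le j_s$, $k_1\le\dots\le k_s$, and $j_i\equiv k_i\pmod 2$.

If a vertex outside an odd cycle has neighbours on it, they cut the cycle into arcs, which we call *gaps*. A single neighbour gives one gap, the whole cycle. The number of odd gaps is odd. It equals one exactly when the cycle can be numbered, starting at a neighbour, so that all neighbours have odd index.

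**Theorem C** ([1, Theorem 6.5]). *If $G=[C;R]$ is connected and CI, then $R$ is a ring graph. Moreover, $C$ is empty, or a chordless odd cycle, or an odd partial band, or has two components that are chordless odd cycles.*

*Proof.* **Step 1: $R$ is a ring graph.** In a 2-connected block of $R$, start with a chordless cycle $H$. While $H$ is not the whole block, add a shortest ear. Its ends are joined by two internally disjoint paths in $H$, so they are adjacent by Corollary 10. As $R$ is bipartite, the ear has length at least three. The enlarged $H$ is again induced, since any further edge would give a shorter ear.

**Step 2: $G$ has no three disjoint odd cycles.** Otherwise, choose disjoint chordless odd cycles $C_0,C_1,C_2$ minimizing
$$\operatorname{dist}(C_0,C_1)+\operatorname{dist}(C_0,C_2).$$
Let $P_i$ be a shortest path from $C_0$ to $C_i$. Then $P_1$ avoids $C_2$, since otherwise exchanging $C_0$ and $C_2$ would lower the sum. Likewise $P_2$ avoids $C_1$.

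Choose $v\in C_0$ on neither path, and let $Q=xvy$ run along $C_0$. For $i=1,2$, we obtain a detour by following the odd path $C_0-v$ and making an excursion along $P_i$, around $C_i$ and back. The common vertex set of these two detours is
$$S=V(C_0-v)\cup\bigl(V(P_1)\cap V(P_2)\bigr).$$
By Lemma 9, $G[S]$ has an even $x$–$y$ walk as well as an odd one, so it contains a chordless odd cycle. This cycle avoids $C_1$ and $C_2$, and it has a vertex of $P_1\cap P_2$ outside $C_0$. It is therefore closer than $C_0$ to both $C_1$ and $C_2$, a contradiction.

**Step 3: two cycles joined by edges form an odd partial band.** Suppose that $C$ consists of chordless odd cycles $C_1,C_2$ and $s\ge1$ edges between them, which we call rungs. We work in the CI graph $C$.

Suppose first that all rungs have a common end, say $a_1\in C_1$. If $a_1$ had three odd gaps on $C_2$, two of them would close through $a_1$ to odd cycles with at most two common vertices. These are detours for the closed walk $C_1$, contrary to Lemma 9. So there is one odd gap, and $C$ is an odd partial band.

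Otherwise $C$ is 2-connected, and its $h(C)=s$ generators are even cycles. Each contains at least two rungs. For a rung $e$, the closed walk $C_1\,e\,C_2\,e$ gives a relation $d_e$ whose support is $E(C_1)\cup E(C_2)\cup\{e\}$. So every edge lies on a generator. By (2), the generators have total length at most $|C_1|+|C_2|+2s$. Hence each generator has exactly two rungs, and each edge of $C_1\cup C_2$ lies on exactly one generator.

Suppose that a rung $e$ lay on only one generator, and let $e'$ be an edge of that generator in $C_1\cup C_2$. Then $u_e=\pm u_{e'}$ for all relations $u$. This fails for $d_{e''}$, where $e''$ is another rung. There are $2s$ incidences between rungs and generators, so every rung lies on exactly two generators.

The generators thus fall into cyclic sequences in which consecutive members share a rung. Consider one sequence, with rungs $e_1,e_2,\dots$. Its arcs in $C_1$ form a closed walk with no repeated edge. If this walk were a single vertex, the restrictions $\pm(e_i-e_{i+1})$ of the generators at that vertex would be dependent. So the arcs go once around $C_1$, and likewise once around $C_2$. In particular, there is only one sequence.

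The two arcs of each generator have the same parity, and some generator has odd arcs. List that generator last. Number both cycles from the first rung, in the direction of travel. This exhibits $C$ as an odd partial band. ∎

## 5. The second structure theorem

A *1-sum* of two graphs identifies a vertex of each, and a *2-sum* identifies an edge of each. The following families are defined in [1]; we state the first in terms of gaps.

- A *CI-odd-partial-wheel* is a chordless odd cycle together with one more vertex. This vertex has either exactly one odd gap, or exactly three, which are consecutive with the middle one a single edge.
- A *CI-double-wheel* is a chordless odd cycle $(a_1,\dots,a_p)$ together with two adjacent vertices $y_1,y_2$, each having a neighbour on the cycle. Whenever $y_1a_j$ and $y_2a_k$ are edges, $j$ and $k$ are odd and $j\le k$.
- A *CI-vertex-band* is an odd partial band whose rungs all contain $a_1$, together with one more vertex whose neighbours are $a_2$ and $a_p$.

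**Theorem D** ([1, Theorem 6.18]). *Let $G=[C;R]$ be connected, with $R$ 2-connected and $C$ connected or empty. Then $G$ is CI if and only if it is one of the following:*

(a) *a bipartite ring graph;*

(b) *a 1-sum of a bipartite ring graph with a CI-odd-partial-wheel, an odd partial band with a pendant edge, or a CI-vertex-band;*

(c) *a 2-sum of a bipartite ring graph with a CI-double-wheel or an odd partial band.*

### Sufficiency

**Sums.** Let CI graphs $H$ and $B$, with $B$ bipartite, meet in a vertex or in an edge $e$. We claim that their union is CI.

Given a relation of the union, apply $A$ to its part on $B$. The result is supported on the common vertices and has equal sums on the two colour classes of $B$. So it is zero or an integer multiple of $Ae$. Hence $L(H\cup B)=L(H)\oplus L(B)$.

Take the union of a CI basis of $H$ and one of $B$. By Lemma 5(a), an alternating cycle would have to use both bases. A maximal stretch within one basis begins and ends at monomials divisible by $X_e$. It therefore closes to an alternating cycle within that basis, which is impossible. The claim follows from Lemma 5(b) and (c).

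Edges and even cycles are CI, so connected bipartite ring graphs are CI. It remains to check the building blocks, using Lemma 6.

**Odd partial bands.** Take the $s$ even closed walks formed by cyclically consecutive rungs and the arcs between them. They share only rungs. One has odd arcs, so its rungs have the same sign, and we peel it. The others form a linear sequence, which we peel from one end.

Double-wheels, and wheels with one odd gap, are induced subgraphs of odd partial bands in which $C_2$ is a triangle. So they are CI too.

**Vertex-bands.** Add to these $s$ walks the square formed by $a_2a_1a_p$ and the extra vertex. It shares only the edges $a_1a_2$ and $a_1a_p$, with the walk that goes around $C_1$. In that walk these two edges have one sign and the rungs have the other, so its red edge is a bridge. Peel it, then the square, and then the rest as before.

**Wheels with odd gaps $I,e,I'$.** Close each even gap, and each of the arcs $Ie$ and $eI'$, through the extra vertex. This gives $h$ even cycles. The cycle on $Ie$ shares only $e$ and the spoke at the far end of $I$, and these have the same sign. Peel it. The rest again form a linear sequence.

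### Necessity

By Theorem C, $R$ is a ring graph, and we may assume that $C$ is an odd cycle or an odd partial band. Let $T$ be the set of vertices of $R$ with a neighbour in $C$.

Suppose that $x,y\in T$ are not adjacent. They are joined by two internally disjoint paths in $R$, and by a walk through $C$ of the same parity. Taking one of the paths as $Q$ contradicts Lemma 9. So $T$ is a vertex or an edge, and $G$ is a 1-sum or a 2-sum of $R$ and the CI graph $H=G[V(C)\cup T]$. We now identify $H$.

**Case 1: $C$ is a cycle of length $p$, and $T=\{x\}$.** Suppose that $x$ has $k$ neighbours on $C$ and at least three odd gaps. Then some three neighbours cut $C$ into three odd arcs. So every edge of $H$ lies on an even cycle, and hence on a generator.

The graph $H$ is 2-connected, so each of its $k-1$ generators consists of $x$ and an even arc. By (2), these arcs have total length at most
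$$(p+2k-1)-2(k-1)=p+1.$$
They cover $C$, and $p$ is odd. So one edge $e$ is covered twice and all other edges are covered once. The arcs are unions of gaps, so $e$ is a gap.

Every neighbour of $x$ is the end of an arc, so it can be interior to an arc only if it is an end of $e$. The two arcs through $e$ share no other edge, so they are $Ie$ and $eI'$, where $I$ and $I'$ are the gaps next to $e$. All other arcs are single gaps. Thus the odd gaps are exactly $I,e,I'$, and $H$ is a CI-odd-partial-wheel.

**Case 2: $C$ is a cycle of length $p$, and $T=\{y_1,y_2\}$.** If $y_1$ and $y_2$ together have only one neighbour on $C$, then $H$ is a CI-double-wheel. Otherwise $H$ is 2-connected. By Lemma 7(b), the number of generators containing both $y_1$ and $y_2$ is
$$h(H)-h(H-y_1)-h(H-y_2)+h(C)=1.$$
Call this generator $D$.

For distinct neighbours of $y_1$ and $y_2$ on $C$, the odd arc between them closes through the edge $y_1y_2$ to an even cycle. Some generator occurring in this cycle uses that edge, and it must be $D$. So $D$ is itself such a cycle, and by Lemma 7(a) its vertices lie on all of them. Number $C$ so that $D=y_2a_t\cdots a_pa_1y_1y_2$. Then $t$ is odd.

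Let $y_1a_j$ and $y_2a_k$ be edges with $j\ne k$. The even arc between $a_j$ and $a_k$ has no interior vertex on $D$, so it lies within $a_1\cdots a_t$. Taking $k=t$ or $j=1$ shows that all neighbours have odd index at most $t$. If $k<j$, then the three even paths
$$a_k\cdots a_j,\qquad a_k\cdots a_1y_1a_j,\qquad a_ky_2a_t\cdots a_j$$
contradict Corollary 10. So $H$ is a CI-double-wheel.

**Case 3: $C$ is an odd partial band.** Call a vertex a *hub* if it lies on every rung. Each of $C_1,C_2$ has at most one hub. There are two hubs only when there is a single rung, so no triangle of $C$ contains two hubs. We use two facts.

(i) If $v$ is not a hub, then $C-v$ is connected and not bipartite. This is immediate.

(ii) If $z$ is a hub, say on $C_1$, then $C_1-z$ and $C_2$ lie in different components of $G-z$. Indeed, by Lemma 7(b) some generator of $G$ lying in $C$ uses an edge of $C_1$. Since $h(C_1)=0$, it also meets $C_2$. So it visits $z$ twice, with one half on each side, and Lemma 8 applies.

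Let $Q$ have ends $x,y\in C$ and interior in $T$, and let it have the form $xcy$ with $x\ne y$, or $xc_1c_2y$. Take a detour in $C$ with minimal vertex set $S$. By (i) and Lemma 9, $S$ consists of $x$, $y$ and hubs. So $G[S]$ either is bipartite or contains a triangle formed by $x$, $y$ and a hub. In both cases some detour is a path whose interior vertices are hubs.

Together with $Q$, this path forms a cycle. By (ii), the two neighbours on the path of any interior hub therefore lie on the same $C_i$. This rules out two interior hubs, so the path has length at most two.

Suppose that $T=\{c\}$. If $c$ has one neighbour in $C$, then $H$ is an odd partial band with a pendant edge. Otherwise, any two neighbours $x,y$ of $c$ lie on the same $C_i$ and are adjacent to a hub $z$. If $z\notin C_i$, then $xcy$, $xzy$ and the even arc of $C_i$ contradict Corollary 10. So $x$ and $y$ are the two neighbours of $z$ on its own cycle. As this holds for every pair, $c$ has no third neighbour in $C$. Hence $H$ is a CI-vertex-band.

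Suppose that $T=\{c_1,c_2\}$. Now the path is an edge, so every neighbour of $c_1$ in $C$ is adjacent to every neighbour $y$ of $c_2$ in $C$. If $c_1$ had two neighbours in $C$, then $c_1$ and $y$ would have three common neighbours, contrary to Corollary 10. The same holds for $c_2$. So $H$ is a 2-sum of $C$ and a square. This square together with $R$ is a bipartite ring graph, and $G$ is its 2-sum with $C$. ∎
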